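\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\g}{^{(\gamma)}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Compactness in the Incompressible Limit of Steady Euler Flows]
{A Short Proof of Compactness in the Incompressible Limit of Multidimensional Steady Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the compactness theorem of Chen, Huang, Wang, and Xiang
for approximate steady homentropic Euler flows as the adiabatic exponent $\gamma$
tends to infinity. An elementary pointwise inequality shows that the mass flux and
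the velocity differ by $O(\gamma^{-1/2})$ in $L^{4/3}_{loc}$. Compactness then follows
from the $L^q$ estimate for the Laplacian. The proof uses no div-curl lemma, no Young
measures, and no convergence of the density, and it removes one hypothesis of the
original theorem. The same linear estimate yields the companion theorem for the full
Euler equations, under an integrability condition on the mass flux that is implicit
in the original argument. An example shows that this condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with steady compressible flows in $\R^n$, $n\ge2$, whose adiabatic
exponent $\gamma>1$ is large. The density $\rho$, velocity $u$, and pressure $p$ of
such a flow obey the full Euler system
\begin{equation}\label{full}
\begin{cases}
\Div(\rho u)=0,\\
\Div(\rho u\otimes u)+\nabla p=0,\\
\Div(\rho uE+pu)=0,
\end{cases}
\qquad E=\frac{|u|^2}{2}+\frac{p}{(\gamma-1)\rho}.
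\end{equation}
The homentropic system consists of the first two equations together with
$p=\rho^\gamma$. For both systems, the sonic speed and the Mach number are
\begin{equation}\label{sonic}
c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac{|u|}{c}.
\end{equation}
As $\gamma\to\infty$, one expects solutions of \eqref{full} to approach solutions of
the inhomogeneous incompressible system
\begin{equation}\label{inhom}
\Div u=0,\qquad \Div(\rho u)=0,\qquad \Div(\rho u\otimes u)+\nabla p=0,
\end{equation}
and homentropic flows to approach solutions of the homogeneous system
\begin{equation}\label{hom}
\Div u=0,\qquad \Div(u\otimes u)+\nabla p=0.
\end{equation}
The quadratic term makes strong convergence of the velocity the central issue.

Incompressible models are more often derived by letting the Mach number vanish.
That theory goes back to Klainerman--Majda \cite{KM} for smooth solutions; see
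Lions--Masmoudi \cite{LM1} for viscous weak solutions and Li--Wang--Xiang \cite{LWX}
for steady nozzle flows. The limit $\gamma\to\infty$ was studied for viscous flows in
Lions--Masmoudi \cite{LM2}, where a bound on $\int\rho^\gamma$ forces the limiting
density to be at most $1$. For the steady Euler equations,
Chen--Huang--Wang--Xiang \cite{CHWX} found a compactness framework that requires only
weak control of the mass equation and the vorticity, following the work of
Huang--Wang--Wang \cite{HWW} and Chen--Huang--Wang \cite{CHW} on the subsonic-sonic
limit. It was applied to nozzle flows in \cite{CHWX,CHWX2}.

The proof in \cite{CHWX}, which is the only one we know, has three parts. First,
Jensen's inequality and a hypothesis on the logarithm of the energy give $\rho\to1$.
Next, the div-curl lemma of Murat \cite{Murat} and Tartar \cite{Tartar} gives a
commutation identity for the Young measure of the sequence. Finally, this measure is
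reduced to a point mass. The second part calls for an $L^2$ bound on $\rho u$ and for
the equi-integrability of $\rho|u|^2$ (on the role of the latter, see
Conti--Dolzmann--M\"uller \cite{CDM}). These properties hold in the applications,
but are not among the stated hypotheses.

Our observation is that the homentropic problem becomes linear after one pointwise
inequality:
\begin{equation}\label{key0}
|\rho u-u|\le \frac{2M}{\sqrt\gamma}\,(1+p)^{3/4}\qquad\text{for }\gamma\ge2.
\end{equation}
The reason is that, where $\rho$ is noticeably below $1$, the sonic speed is very
small, and hence so is $u$; where $\rho$ is noticeably above $1$, the pressure is very
large. By \eqref{key0}, the mass equation controls $\Div u$ itself. A vector field
whose divergence and curl are both compact is compact, by the classical estimate for
the Laplacian. No product of weakly convergent sequences is ever formed. This proves
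\cite[Theorem 2.1]{CHWX} in its stated generality, and without the hypothesis on the
energy.

For the full Euler system, the limiting density is a measurable function that may
vanish. We use the same linear estimate and let its exponent tend to $2$. This adapts
the device of Bojarski \cite{Bojarski} and Meyers \cite{Meyers} for elliptic equations
with measurable coefficients. Here we assume that $\rho u$ is bounded in $L^s_{loc}$
for some $s>1$. This assumption is weaker than the $L^2$ bound needed for the div-curl
argument, but it is absent from the statement of \cite[Theorem 2.2]{CHWX}. We show
that the statement is false without it.

Section 2 contains the proofs of both compactness theorems and the passage to the
limit in the equations. Section 3 contains the counterexample.

\section{Compactness Framework for Approximate Homentropic and Full Euler Flows}

Let $\Omega\subset\R^n$ be bounded and open, and let $\gamma\ge2$ run through a
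sequence tending to infinity. We begin with the homentropic case. Given $u\g$ and
$p\g\ge0$ on $\Omega$, set $\rho\g=(p\g)^{1/\gamma}$ and
$c\g=\sqrt\gamma\,(p\g)^{(\gamma-1)/(2\gamma)}$, and define the errors by
\begin{equation}\label{approx}
\begin{cases}
\Div(\rho\g u\g)=e_1(\gamma),\\[1mm]
\Div(\rho\g u\g\otimes u\g)+\nabla p\g=e_2(\gamma).
\end{cases}
\end{equation}
We write $(\curl u)_{ij}=\partial_ju_i-\partial_iu_j$, and take the divergence of a
matrix row by row. The following conditions are those of \cite{CHWX}.

\medskip
(A.1). $|u\g|\le\bar M c\g$ {\it a.e.}, with $\bar M$ independent of $\gamma$.

\smallskip
(A.2). The sequences $|u\g|^2$ and $p\g$ are bounded in $L^1_{loc}(\Omega)$.

\smallskip
(A.3). The sequences $e_1(\gamma)$ and $\curl u\g$ are precompact in
$H^{-1}_{loc}(\Omega)$.

\medskip
\begin{remark}
In \cite{CHWX}, it is also assumed that $\int_\Omega\ln E\g\dx=o(\gamma)$. We do not
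need this condition, called (H) there. Without it, the density need not tend to $1$,
as $u\g=0$ and $p\g=2^{-\gamma}$ show.
\end{remark}

Besides Rellich's theorem, we use the Calder\'on--Zygmund estimate in its textbook
form \cite[Chapter V, \S3]{Stein}: {\it for $1<q<\infty$, the operator
$G:=(1-\Delta)^{-1}$ is bounded from $L^q(\R^n)$ to $W^{2,q}(\R^n)$.}
Recall that $W^{-1,q}(\R^n)$, the dual of $W^{1,q'}(\R^n)$, consists of the sums
$f_0+\sum_j\partial_jf_j$ with $f_j\in L^q(\R^n)$. Since $G$ commutes with
derivatives, $G$ and $G\partial_j$ are bounded from $W^{-1,q}(\R^n)$ to $L^q(\R^n)$,
and
\[
Q:=-G\,\nabla\Div
\]
is bounded on $L^q(\R^n;\R^n)$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$,
and drop the superscript $(\gamma)$ within proofs.

\begin{theorem}[Compactness for the homentropic Euler case]\label{thm:hom}
Suppose that $(u\g,p\g)$ satisfies {\rm (A.1)--(A.3)}. Then there are
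$\bar u\in L^2_{loc}(\Omega)$ and a Radon measure $\bar p\ge0$ such that, along a
subsequence,
\[
\begin{array}{ll}
u\g\to\bar u&\quad\text{a.e. in $\Omega$ and in $L^q_{loc}(\Omega)$ for $1\le q<2$},\\[1mm]
p\g\rightharpoonup\bar p&\quad\text{weakly-$*$ as measures on $\Omega$}.
\end{array}
\]
\end{theorem}

\noindent{\bf Proof}. There are three steps.

\medskip
1. {\it The mass flux is close to the velocity.}
Where $p>0$, we have $c=\sqrt{\gamma p/\rho}$ and $\ln\rho=\gamma^{-1}\ln p$.
By convexity, $\sinh(\lambda t)\le\lambda\sinh t$ for $t\ge0$ and $0\le\lambda\le1$.
Taking $\lambda=2/\gamma$, we find
\[
|\rho-1|\,c=2\sqrt{\gamma p}\,\sinh\frac{|\ln p|}{2\gamma}
\le\frac{4\sqrt p}{\sqrt\gamma}\,\sinh\frac{|\ln p|}{4}
=\frac{2}{\sqrt\gamma}\,\big|p^{3/4}-p^{1/4}\big|
\le\frac{2}{\sqrt\gamma}\,(1+p)^{3/4}.
\]
Where $p=0$, we have $c=0$. Hence, by (A.1)--(A.2),
\begin{equation}\label{key}
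|\rho u-u|\le\frac{2\bar M}{\sqrt\gamma}\,(1+p)^{3/4}\longrightarrow0
\qquad\text{in }L^{4/3}_{loc}(\Omega).
\end{equation}

\smallskip
2. {\it A linear identity.}
Let $1<q\le2$, and let $m=m\g$ be any sequence of vector fields, bounded in
$L^q_{loc}(\Omega)$, with $\Div m$ precompact in $H^{-1}_{loc}(\Omega)$.
We claim that, for every $\chi\in C_c^\infty(\Omega)$,
\begin{equation}\label{claim}
\chi u-Q(\chi u-\chi m)\qquad\text{is precompact in }L^q(\R^n).
\end{equation}
Indeed, $\Delta=\nabla\Div+\Div\curl$ on vector fields. Writing
$\chi u=G(1-\Delta)(\chi u)$, we obtain
\begin{equation}\label{identity}
\chi u-Q(\chi u-\chi m)=G(\chi u)-G\Div\curl(\chi u)-G\,\nabla\Div(\chi m).
\end{equation}
It therefore suffices to see that $\chi u$, $\curl(\chi u)$, and $\Div(\chi m)$ are
precompact in $W^{-1,q}(\R^n)$. By the product rule, they are sums of terms of two
kinds, all supported in $\operatorname{supp}\chi$. The terms $\chi\curl u$ and
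$\chi\Div m$ are precompact in $H^{-1}$, hence in $W^{-1,q}$ because $q\le2$.
The remaining terms are bounded in $L^q$, hence precompact in $W^{-1,q}$ by the dual
form of Rellich's theorem. This proves \eqref{claim}, using only (A.2)--(A.3).

\smallskip
3. {\it Conclusion.}
Take $m=\rho u$ and $q=4/3$, as \eqref{key} and (A.2)--(A.3) allow. By \eqref{key},
$Q(\chi u-\chi m)\to0$ in $L^{4/3}(\R^n)$. Thus \eqref{claim} says that $u$ is
precompact in $L^{4/3}_{loc}(\Omega)$, and a diagonal subsequence converges {\it a.e.}
The $L^2_{loc}$ bound then gives $\bar u\in L^2_{loc}$ and convergence in $L^q_{loc}$
for all $q<2$. By (A.2), a further subsequence of $p$ converges weakly-$*$ as
measures. \qed

\begin{remark}
The measure $\bar p$ is bounded on each compact subset of $\Omega$, and on $\Omega$
itself if $p\g$ is bounded in $L^1(\Omega)$. If $p\g$ is locally uniformly bounded,
then the convergence in \eqref{key} is locally uniform, and Step 3 works with $q=2$.
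In that case the Calder\'on--Zygmund estimate reduces to Plancherel's theorem, and
$u\g$ converges strongly in $L^2_{loc}(\Omega)$.
\end{remark}

We turn to the full Euler case. The density is now an independent unknown, written as
\[
\rho\g=S\g\,(p\g)^{1/\gamma}
\]
with the entropy function $S\g\ge0$. The errors $e_1(\gamma)$ and $e_2(\gamma)$ are
still defined by \eqref{approx}, and $c\g$ is given by \eqref{sonic}. We impose the
following conditions.

\medskip
(F.1). Every point of $\Omega$ has an open neighborhood $U\subset\Omega$ such that
\[
\int_Up\g\dx=O(1),\qquad\int_U\ln p\g\dx=o(\gamma).
\]

(F.2). $S\g\to\bar S$ {\it a.e.} in $\Omega$, where $\bar S\in L^\infty(\Omega)$.

\smallskip
(F.3). The sequence $\rho\g u\g$ is bounded in $L^s_{loc}(\Omega)$ for some $s>1$.

\medskip
\begin{remark}\label{rem:F}
The proof in \cite{CHWX} uses both parts of (F.1) with $U=\Omega$, and the
applications there have them on every bounded subdomain. Our formulation covers both
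situations. Condition (F.2) is taken from \cite{CHWX}, while (F.3) is added. It holds
with $s=4/3$ whenever $S\g$ is locally uniformly bounded. Indeed,
$(p\g)^{4/\gamma}\le1+p\g$ for $\gamma\ge4$, so $(p\g)^{1/\gamma}$ is bounded in
$L^4_{loc}$, and H\"older's inequality applies.
\end{remark}

\begin{theorem}[Compactness for the full Euler case]\label{thm:full}
Suppose that $(\rho\g,u\g,p\g)$ satisfies {\rm (A.2)--(A.3)} and {\rm (F.1)--(F.3)},
and set $\bar\rho=\bar S$. Then there are $\bar u\in L^2_{loc}(\Omega)$ and a Radon
measure $\bar p\ge0$ such that, along a subsequence,
\[
\begin{array}{ll}
p\g\rightharpoonup\bar p&\quad\text{weakly-$*$ as measures on $\Omega$},\\[1mm]
\rho\g\to\bar\rho&\quad\text{a.e. in $\Omega$},\\[1mm]
u\g\to\bar u&\quad\text{a.e. in $\{\bar\rho>0\}$, and weakly in $L^2_{loc}(\Omega)$}.
\end{array}
\]
Moreover, both $\rho\g u\g$ and $\bar\rho\,u\g$ tend to $\bar\rho\bar u$ in
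$L^1_{loc}(\Omega)$.
\end{theorem}

\noindent{\bf Proof}. By (A.2), we may assume the two weak convergences. Three steps
remain.

\medskip
1. {\it The density.}
Let $\theta=p^{1/\gamma}$. Bernoulli's inequality $\gamma(\theta-1)\le p-1$ gives
\[
0\le\theta-1-\ln\theta\le\frac{p-1-\ln p}{\gamma}.
\]
By (F.1), the right side tends to zero in $L^1(U)$. Countably many of the sets $U$
cover $\Omega$. Hence, along a subsequence, $\theta\to1$ and
$\rho=S\theta\to\bar\rho$ {\it a.e.} in $\Omega$.

\smallskip
2. {\it Reduction to a fixed coefficient.}
Fix $\Lambda>\|\bar\rho\|_{L^\infty}$ and $1<r<\min\{s,2\}$. Set $m=\rho u/\Lambda$
and $a=\bar\rho/\Lambda$, so that $0\le a\le1$, and extend $a$ by zero to $\R^n$.
Since $u$ is bounded in $L^2_{loc}$, the sequence $m-au=(\rho-\bar\rho)u/\Lambda$
tends to zero locally in measure. It is also bounded in $L^{\min\{s,2\}}_{loc}$.
Therefore,
\begin{equation}\label{fixed}
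m-au\to0\qquad\text{in }L^r_{loc}(\Omega).
\end{equation}
Fix $\chi\in C_c^\infty(\Omega)$, with support $K$, and put $v=\chi(u-\bar u)$.
By \eqref{claim} with $q=r$ and \eqref{fixed}, the sequence $v-Q((1-a)v)$ is
precompact in $L^r(\R^n)$. It tends to zero weakly there, and hence strongly.
As it is also bounded in $L^2(\R^n)$, H\"older's inequality gives
\begin{equation}\label{small}
\big\|v-Q((1-a)v)\big\|_q\to0\qquad\text{for }r\le q<2.
\end{equation}

\smallskip
3. {\it Letting $q$ tend to $2$.}
The symbol of $Q$ is $\xi\otimes\xi/(1+|\xi|^2)$, so its norm on
$L^2(\R^n;\mathbb C^n)$ is at most $1$. Let $N\ge1$ bound its norm on
$L^r(\R^n;\mathbb C^n)$. By the vector-valued Riesz--Thorin theorem
\cite[Chapters 4--5]{BL}, its norm on $L^q$ is at most $N_q:=N^\vartheta$, where
$\frac1q=\frac\vartheta r+\frac{1-\vartheta}2$. In particular, $N_q\to1$ as
$q\uparrow2$.

For fixed $q\in(r,2)$, \eqref{small} yields $\|v\|_q\le N_q\|(1-a)v\|_q+o(1)$.
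Take $q$-th powers and use $(1-a)^q\le1-a$ to obtain
\[
\int a|v|^q\dx\le(1-N_q^{-q})\int|v|^q\dx+o(1).
\]
Here $\int|v|^q\dx\le|K|+\|v\|_2^2\le C$, with $C$ independent of $q$ and $\gamma$.
By H\"older's inequality,
\[
\limsup_{\gamma\to\infty}\int a|v|\dx\le|K|^{1-1/q}\big(C(1-N_q^{-q})\big)^{1/q}.
\]
The right side tends to zero as $q\uparrow2$. Thus $\bar\rho u\to\bar\rho\bar u$ in
$L^1_{loc}(\Omega)$, and $\rho u$ has the same limit by \eqref{fixed}. A subsequence
of $u$ then converges to $\bar u$ {\it a.e.} in $\{\bar\rho>0\}$. \qed

\medskip
The limit equations follow once concentration of the kinetic energy is excluded.

\begin{proposition}[Passage to the limit in the equations]\label{prop:limit}
In the setting of Theorem {\rm\ref{thm:hom}} or Theorem {\rm\ref{thm:full}}, assume
that $e_1(\gamma)$ and $e_2(\gamma)$ tend to zero as distributions, and that
$\rho\g|u\g|^2$ is locally equi-integrable.
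\begin{enumerate}
\item[(i)] In the homentropic case, $(\bar u,\bar p)$ is a weak solution of
\eqref{hom}.
\item[(ii)] In the full Euler case, if also $\Div\big((p\g)^{1/\gamma}u\g\big)\to0$
as distributions, then $(\bar\rho,\bar u,\bar p)$ is a weak solution of \eqref{inhom}.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof}. Set $\bar\rho=1$ in case (i). In both cases, $\rho u$ and
$\bar\rho u$ tend to $\bar\rho\bar u$ in $L^1_{loc}$. Hence
\[
\rho u\otimes u-\bar\rho\bar u\otimes\bar u
=(\rho u-\bar\rho\bar u)\otimes u+\bar u\otimes\bar\rho(u-\bar u)
\]
tends to zero locally in measure, and therefore in $L^1_{loc}$ by Vitali's theorem.
We can now pass to the limit in \eqref{approx}. In case (ii), $p^{1/\gamma}$ tends to
$1$ {\it a.e.} and is bounded in $L^4_{loc}$, so it tends to $1$ in $L^2_{loc}$.
Then $p^{1/\gamma}u\to\bar u$ as distributions, which gives $\Div\bar u=0$. \qed

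\begin{remark}
The equi-integrability assumption does not appear in the corresponding propositions
of \cite{CHWX}. It is automatic for the nozzle flows of \cite[\S\S3--4]{CHWX}, whose
density, velocity, pressure, and entropy function are uniformly bounded; so is (F.3).
As noted there, the identity $\Div(p^{1/\gamma}u)=0$ holds for smooth solutions of
\eqref{full} with $\rho,p>0$. The results above can thus replace the original
framework in those applications. We do not repeat the estimates specific to nozzles.
\end{remark}

\section{Failure of Compactness for Approximate Full Euler Flows with Concentrating Mass Flux}

This section shows that (F.3) can be neither omitted from Theorem \ref{thm:full} nor
weakened to $s=1$, even when (A.1) holds. We alter an oscillating gradient on a small
set so that it becomes divergence free, in the spirit of Alberti's Lusin-type theorem
\cite{Alberti}. The large values so created are absorbed into the density.

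\begin{proposition}[Necessity of a condition on the mass flux]\label{prop:example}
Let $\Omega=(0,1)^n$ with $n\ge2$. There are exponents $\gamma_k\to\infty$ and
functions $(\rho_k,u_k,p_k)$ that satisfy {\rm (A.1)--(A.3)} and {\rm (F.1)--(F.2)},
with $\bar S=1$ and with $\rho_ku_k$ bounded in $L^1(\Omega)$, such that no
subsequence of $u_k$ converges a.e.
\end{proposition}

\noindent{\bf Proof}. Let $k\ge1$ and $\delta=2^{-k}$. Let $\sigma_k$ and $\beta_k$ be
the continuous functions on $\R$ that, for each $j\in\mathbb Z$, are affine on
$[j,j+\delta]$ and satisfy
\[
\sigma_k(t)=t-j,\qquad\beta_k(t)=(-1)^j\qquad\text{for }t\in[j+\delta,j+1].
\]
Both are bounded by $1$ and have variation at most $2$ on each $[j,j+1]$. Define
\[
m_k=\big(-\sigma_k(kx_1)\beta_k'(kx_2),\ \sigma_k'(kx_1)\beta_k(kx_2),\ 0,\dots,0\big).
\]
Then $m_k$ is bounded for each $k$, $\Div m_k=0$, and $\|m_k\|_{L^1(\Omega)}\le4$. Set
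\[
\rho_k=\max\{1,|m_k|\},\qquad u_k=\frac{m_k}{\rho_k},\qquad p_k=1,
\]
and choose an increasing sequence $\gamma_k\ge k+\|\rho_k\|_{L^\infty}$. Then
$|u_k|\le1$, the Mach number satisfies $M_k^2=\rho_k|u_k|^2/\gamma_k\le1$, and
$e_1=0$. In particular, (A.1), (A.2), and (F.1) hold.

Let $Z_k\subset\Omega$ be the set where the fractional part of $kx_1$ or of $kx_2$ is
at most $\delta$, so that $|Z_k|\le2^{1-k}$. Outside $Z_k$,
\[
\rho_k=1,\qquad u_k=b_k:=\big(0,(-1)^{\lfloor kx_2\rfloor},0,\dots,0\big).
\]
By the Borel--Cantelli lemma, $S_k=\rho_k\to1$ and $|u_k|\to1$ {\it a.e.} The first
limit is (F.2). Since $\curl b_k=0$ and $u_k-b_k\to0$ in $L^2(\Omega)$, we have
$\curl u_k\to0$ in $H^{-1}(\Omega)$, so (A.3) holds as well.

Finally, $b_k$ tends weakly to zero in $L^2(\Omega)$, and so does $u_k$. By dominated
convergence, an {\it a.e.} limit of a subsequence of $u_k$ would have to vanish.
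This contradicts $|u_k|\to1$. \qed

\begin{remark}
The two bounds in (F.1) must also refer to the same set. Take $u_k=0$ and $S_k=1$.
Let $\rho_k$ oscillate between $\frac12$ and $1$ in stripes of width $1/k$, except in
a boundary layer of width $1/k$, where it equals the constant that makes
$\int_\Omega\ln\rho_k\dx=0$. Then $p_k=\rho_k^{\gamma_k}$ is bounded in
$L^1_{loc}(\Omega)$ and $\int_\Omega\ln p_k\dx=0$, but no subsequence of $\rho_k$
converges {\it a.e.} Neither example affects Theorem \ref{thm:hom}.
\end{remark}

\end{document}
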